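\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Deterministic cyclic perturbations store an optimal number of memories in trained neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trained neural network can remember the amplitude of a cyclic perturbation of its weights, much as a sheared suspension does. Simulations have so far retained one amplitude under deterministic driving and two with added noise, and only in overparameterized networks. Here we prove that noise-free driving can store many amplitudes permanently, and we determine how many. At zero hinge loss, a network with $z$ nondegenerate training examples on the margin stores $z$ small amplitudes, each read as an exact onset of irreversibility. For a ReLU network with $N$ weights and $H$ hidden neurons, $z$ can be as large as $N-H$. A second mechanism uses the rescaling symmetry of ReLU neurons. At a loss minimum that is isolated up to this symmetry, it stores $H$ rewritable amplitudes while the network computes exactly the same function on every input. This mechanism also operates at nonzero loss, so cyclic memory extends to the underparameterized regime. We prove matching upper bounds for both counts. All results concern the nonlinear network, with relaxation by gradient flow.
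\end{abstract}

\maketitle

\section{Significance Statement}
Disordered materials and neural networks can both record how strongly they were shaken. Whether this is useful depends on how much can be recorded, for how long, and at what cost to the computation. We answer these questions for two mechanisms. One uses the training examples that lie on the margin, and can hold almost one number per weight. The other holds one number per neuron and alters no prediction at all. Neither needs noise.

\section{Introduction}
Cyclic driving is one of the simplest ways to put information into a disordered system \cite{Keim2019}. A dilute suspension sheared repeatedly at amplitude $A$ rearranges until its particles stop colliding, and $A$ can then be read as the onset of irreversible motion. If several amplitudes are applied, the smaller ones are eventually forgotten unless noise is present \cite{Keim2011}. A sheared glass responds differently. Its displacement after a probe cycle grows with the probe amplitude, but returns to zero at the training amplitude \cite{Fiocco2014}. Related memories have recently been studied in cyclically tuned sphere packings \cite{Zu2025} and under several driving fields \cite{Croce2026}.

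Kerr Winter and Janssen \cite{KWJ} brought this phenomenon to deep neural networks, building on the analogy between hinge-loss training and jamming \cite{Geiger2019}. They swept the weights up and down along a fixed direction, with gradient descent after each increment. In their simulations one amplitude survived deterministic driving, and two survived 360 cycles of a noisy protocol. The test loss showed no discernible change. They left three questions open: how many amplitudes or directions can be stored, how this number scales with network size, and whether underparameterized networks have any such memory.

Several ingredients for an answer are known. Relaxation into a moving feasible set resembles a sweeping process, whose periodic states have been studied for convex sets \cite{Colombo2021}. ReLU neurons can be rescaled without changing the network function, and gradient flow conserves a charge for each such symmetry \cite{Du2018,Kunin2021}. Gradient noise moves these charges toward an equilibrium \cite{Ziyin2024}. Weights can also be rescaled by hand, to balance a network \cite{Stock2019} or to watermark it \cite{Fernandez2023}. To our knowledge, none of this work shows that cyclic driving writes many amplitudes that a cyclic probe can recover.

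Here we address all three questions analytically. We find that networks support both the suspension type and the glass type of memory. We prove convergence of the write protocols, derive the read-outs, and bound the capacity of each mechanism from above.

\section{Results}

\subsection{Deterministic driving stores one memory per contact}

Consider a network with weights $\theta\in\mathbb{R}^N$, trained on $P$ examples $(x_i,y_i)$ with the quadratic hinge loss
\begin{equation}
\cL=\frac{1}{2P}\sum_{i=1}^P\max(0,-h_i)^2,\qquad h_i=y_if_\theta(x_i)-1 .
\end{equation}
We call $h_i$ the \emph{gap} of example $i$. Following Ref.~\cite{KWJ}, a \emph{cycle} of amplitude $A$ along a direction $u$ adds $Au/n$ to the weights $n$ times, then subtracts it $n$ times. The network relaxes after every increment. Throughout, relaxation means gradient flow run to convergence. A memory is read by applying one cycle of amplitude $\tilde A$ to a copy of the network.

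Let $\theta_0$ be a trained state with $\cL=0$. Its \emph{contacts} are the examples $i=1,\dots,z$ with zero gap. We assume that their gaps are twice continuously differentiable near $\theta_0$, and that the gradients $g_i=\nabla h_i(\theta_0)$ are linearly independent. Let $G$ have rows $g_i$, and put
\begin{equation}
Q=GG^T,\qquad u_j=-G^TQ^{-1}e_j ,
\end{equation}
where $e_j$ is the $j$th unit vector. Then $g_i\cdot u_j=-\delta_{ij}$, so to first order the direction $u_j$ closes only gap $j$.

The memories still interact, because relaxing one contact shifts all the others. A gap that is opened too far gives an onset above the intended amplitude. We avoid this by raising the amplitudes gradually, and by choosing them in the nonempty open cone
\begin{equation}
\mathcal C=\{a\in\mathbb{R}^z:\ a_j>0\text{ and }(Q^{-1}a)_j>0\text{ for all }j\}.
\end{equation}

\begin{theorem}\label{thm:contact}
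Fix $n\ge1$ and $a\in\mathcal C$. There are constants $\rho_0<1$, $\varepsilon_0>0$ and $C$ such that the following holds for $\rho_0\le\rho<1$ and $A=\varepsilon a$ with $0<\varepsilon\le\varepsilon_0$. Starting from $\theta_0$, in round $m=1,2,\dots$ apply one cycle of amplitude $(1-\rho^m)A_j$ along each $u_j$.

(i) The state after round $m$ is within $C\varepsilon\rho^m$ of a zero-loss limit $\theta_\infty$.

(ii) A cycle along $u_j$ leaves $\theta_\infty$ unchanged if $\tilde A\le A_j$. If $A_j<\tilde A\le2A_j$, it displaces $\theta_\infty$ by at least $(\tilde A-A_j)/C$.

(iii) $\theta_\infty-\theta_0=G^TQ^{-1}A+O(\varepsilon^2)$.
\end{theorem}

Thus all $z$ onsets sit exactly at the written amplitudes, and further write cycles in any order erase none of them. By (iii), the network output changes by $O(\varepsilon)$, uniformly on bounded sets of inputs.

How large can $z$ be? A network that interpolates its labels has $z=P$. A ReLU network with $H$ hidden neurons has $z\le N-H$, because every $g_i$ is orthogonal to the $H$ rescaling directions introduced below. This bound is attained (Sec.~\ref{sec:examples}), so the number of memories can grow in proportion to the number of weights.

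\subsection{Neuron scales store memories without changing the network function}

Contact memories perturb the predictions slightly, and they need a region of zero loss. Our second mechanism has neither limitation.

From here on the network is a fully connected ReLU network with $L$ hidden layers, and all entries of $\theta_0$ are nonzero. Multiplying the incoming weights of each hidden neuron $k$ by $e^{s_k}$, and its outgoing weights by $e^{-s_k}$, gives a state $\theta(s)$ that computes the same function as $\theta_0$.

We call neuron $k$ \emph{pinned} if every sufficiently small change of its incoming and outgoing weights raises the loss, unless the change is a rescaling of $k$. We call the network pinned if every sufficiently small change of $\theta_0$ raises the loss, unless it is a rescaling. In a pinned network every neuron is pinned. The loss at $\theta_0$ may be positive, and it need not be differentiable there.

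Let $w^{\rm in}_k$ and $w^{\rm out}_k$ be the current weight vectors of neuron $k$, with norms $\alpha_k$ and $\beta_k$. We drive the neuron in increments $\Delta w$ along
\begin{equation}\label{eq:uk}
u_k=\sqrt{\alpha_k\beta_k}\,\left(\frac{w_k^{\rm in}}{\alpha_k},\,-\frac{w_k^{\rm out}}{\beta_k}\right),
\end{equation}
and let only the weights of that neuron relax. This direction is constant during the cycle. It is computed from the current weights, so the reader needs no record of $\theta_0$. The memory is held in the variable
\begin{equation}\label{eq:tau}
\tau_k=2\sinh\chi_k-\arctan(\sinh\chi_k),\qquad \chi_k=\tfrac12\ln(\alpha_k/\beta_k).
\end{equation}

\begin{theorem}\label{thm:scale}
Let $J$ be a set of pinned neurons. Fix any $A_{\max}$ and any bounded set of initial scales $s$ supported on $J$. There are constants $c,C>0$ such that the following holds for all sufficiently small $\Delta w$. Choose arbitrary amplitudes $A_k\in(0,A_{\max}]$, $k\in J$, that are multiples of $\Delta w$. In each round, apply one cycle of amplitude $A_k$ to each $k\in J$, in any order.

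(i) After every relaxation the network computes exactly the function $f_{\theta_0}$.

(ii) The state converges to a limit that does not depend on the initial scales. After $m$ rounds its distance from the limit is at most
\[
C\exp\!\left[-c\,m\,\Delta w\left(1-\cos\frac{\pi}{L+1}\right)\min_kA_k\right].
\]

(iii) In the limit, $\tau_k=-A_k/2+O(\Delta w)$. A read cycle on neuron $k$, with $\tilde A\le A_{\max}$ a positive multiple of $\Delta w$, changes $\tau_k$ by
\begin{equation}\label{eq:read}
-\gamma\,\Delta w\,\tilde A\,(\tilde A-A_k),\qquad c\le\gamma\le C .
\end{equation}
\end{theorem}

The read displacement vanishes and changes sign exactly at $\tilde A=A_k$, whatever the other neurons store. This zero is the signature of a sheared glass. The amplitudes need not be small, and by (ii) a new set overwrites an old one. A pinned network therefore holds $H$ amplitudes, or $H\log_2\lfloor A_{\max}/\Delta w\rfloor$ bits, with no change in any test prediction.

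Pinned networks with positive loss exist at every depth. In an overparameterized network the hinge loss may fail to pin a neuron. Theorem~\ref{thm:scale} then still applies to every neuron that influences the output, provided the relaxation is modified to hold the outputs at their current values. Both statements are proved in Sec.~\ref{sec:examples}.

\subsection{Lossless memories also form when all weights relax}

Theorem~\ref{thm:scale} freezes the weights of the undriven neurons. Is this essential? At small amplitudes it is not. We can use the protocol of Ref.~\cite{KWJ}, with one fixed straight sweep and relaxation of all weights, changing only the direction of the sweep.

Let $T$ be the $N\times H$ matrix with columns $\partial\theta/\partial s_k$ at $s=0$. Given $A\in\mathbb{R}^H$, a \emph{collective cycle} adds $TA/n$ to the weights $n$ times and then subtracts it $n$ times.

\begin{theorem}\label{thm:full}
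Let the network be pinned, with hidden layers of width at least three. Fix $n\ge1$ and a closed box $\mathcal A\subset(0,\infty)^H$ on which coordinates belonging to the same layer are never equal. For all sufficiently small $\varepsilon$ and all $A\in\varepsilon\mathcal A$, repeated collective cycles from $\theta_0$ preserve $f_{\theta_0}$ exactly. They converge geometrically to $\theta(s_\infty)$, with $s_\infty=-A/2+O(\varepsilon^2)$. A read cycle with $\tilde A\in\varepsilon\mathcal A$ returns this state to itself if and only if $\tilde A=A$.
\end{theorem}

No search over $\tilde A$ is needed in practice. By Eq.~\eqref{eq:collective} below, the displacement in a single read cycle determines all $H$ amplitudes up to $O(\varepsilon^2)$.

\subsection{Both capacities are optimal}

Could better directions or schedules store more? The \emph{onset} of a zero-loss state along $u$ is the amplitude at which the straight path along $u$ first leaves the zero-loss set. We call it \emph{transverse} if a contact with $g_i\cdot u\ne0$ has zero gap there. The onsets in Theorem~\ref{thm:contact} are transverse, as are all small onsets along a generic direction.

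\begin{proposition}\label{prop:bounds}
(a) In the setting of Theorem~\ref{thm:contact}, fix any $M>z$ directions, and consider all zero-loss states within $O(\varepsilon)$ of $\theta_0$. Their vectors of transverse onsets occupy a fraction $O(\varepsilon)$ of the cube $[0,\varepsilon]^M$.

(b) Let $a$ have positive entries. Suppose that, for arbitrarily small $\varepsilon$, some sequence of cycles stays within $O(\varepsilon)$ of $\theta_0$ and produces the onsets $\varepsilon a_j$ along $u_1,\dots,u_z$. Then $a$ lies in the closure of $\mathcal C$.

(c) Let the network be pinned. Consider any compact set of states close to the rescalings of $\theta_0$ that all compute $f_{\theta_0}$. No Lipschitz decoder maps this set onto a dense subset of a box of dimension greater than $H$.
\end{proposition}

Parts (a) and (b) show that Theorem~\ref{thm:contact} gives the largest number of independent small-amplitude transverse onsets and, up to the boundary of the cone, their full range. Part (c) shows that $H$ is the capacity of lossless memory near a pinned state, whatever the write protocol. Theorem~\ref{thm:scale} attains it with the decoder $-2\tau_k$, whose error vanishes with $\Delta w$.

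\section{Discussion}

The two mechanisms use complementary directions in weight space. Contact memories move the weights along the gradients $g_i$, and scale memories move them orthogonally to every $g_i$. The stores can also be combined. Rescaling preserves all gaps, so contact onsets survive a later lossless write, along the correspondingly rescaled directions. The total is $z+H$ amplitudes. In the first example of Sec.~\ref{sec:examples} this equals $N$, one amplitude per weight.

Scale memory has a simple physical origin. The rescalings form a curved valley of the loss, and a finite increment leaves this valley before relaxation returns it. The upward and downward steps therefore fail to cancel at second order. The resulting drift stops when the cycle is centred on the point where the drive is tangent to the valley. The cycle then starts half an amplitude away from that point, and this offset is the memory.

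Our results have limits. They assume gradient flow, and a finite learning rate conserves the charges only approximately. Our directions are adapted to the network, and our amplitudes occupy different directions, so we make no claim about several amplitudes along the single direction of Ref.~\cite{KWJ}. The constants depend on the network, and the cone $\mathcal C$ can be narrow. Pinning can fail, for example through inactive neurons \cite{Grigsby2023}. We have performed no simulations, and we have not determined the value of $z$ that training typically produces. Measuring it, and finding how long these memories survive further stochastic training, are natural next steps.

\section{Materials and Methods}

\subsection{Networks and relaxation}

Biases are optional, and are treated as weights from a constant input. Where the loss is not differentiable, relaxation means any solution of $\dot\theta\in-\partial\cL(\theta)$, with $\partial$ the Clarke subdifferential in the trainable weights. The loss is locally Lipschitz and semialgebraic. We use two published facts about such functions. They have finitely many critical values \cite{Bolte2007}. Along any such solution, the decrease of $\cL$ equals $\int\mathrm{dist}(0,\partial\cL)^2\,dt$ \cite{Davis2020}.

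Let $B$ be the $N\times H$ matrix with $(Bs)_e=s_j-s_i$ for the weight $e$ from unit $i$ to unit $j$, where $s=0$ on input and output units. With $\odot$ the entrywise product,
\begin{equation}
\theta(s)=\theta_0\odot e^{Bs},\qquad Ts=\theta_0\odot Bs,\qquad q(\theta)=\tfrac12B^T(\theta\odot\theta).
\end{equation}
The \emph{charges} are $q_k=(\alpha_k^2-\beta_k^2)/2$. Each neuron is joined to an input or output by a path that avoids any other given neuron. Hence $B$ is injective, and a rescaling that changes only the weights of neuron $k$ is a rescaling of $k$ alone. This is why a pinned network has pinned neurons.

Below, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Contact write protocol: proof of Theorem \ref{thm:contact}}

A minimizer $\mu$ of $\mu^TQ\mu$ on the probability simplex satisfies $(Q\mu)_i\ge\mu^TQ\mu>0$ for all $i$. Perturbing $\mu$ to make it positive shows that $\mathcal C$ is nonempty.

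Work in a ball around $\theta_0$ in which all other gaps stay positive and $|\nabla h_i-g_i|\le\xi$ for the contacts. The small number $\xi$ is chosen below. Until then, constants depend only on $G$, $a$ and $n$. After rescaling time, relaxation reads
\begin{equation}
\dot\theta=\sum_{i=1}^z\lambda_i\nabla h_i,\qquad\lambda_i=\max(0,-h_i).
\end{equation}

\emph{One relaxation.} We have $\frac{d}{dt}\frac12|\lambda|^2=-|\dot\theta|^2$ and $c|\lambda|\le|\dot\theta|\le C|\lambda|$. Hence $|\lambda(0)|e^{-Ct}\le|\lambda(t)|\le|\lambda(0)|e^{-ct}$. The flow converges to zero loss, and
\begin{equation}\label{eq:impulse}
\int|\lambda|\,dt\le C|\lambda(0)|,\qquad\Big(\int|\lambda|\,dt\Big)^2\le C\int|\lambda|^2dt .
\end{equation}

\emph{One round.} We adapt the distance argument used for relaxation methods for linear inequalities \cite{Agmon1954}. Put $r_m=1-\rho^m$. During cycle $j$ of round $m$, write $\theta=x+bu_j$, where $b\in[0,r_mA_j]$ is the current drive. The point $x$ moves only during relaxation. Define
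\begin{equation}
p_i=h_i(x+r_mA_iu_i),\qquad\|p\|^2=p^TQ^{-1}p .
\end{equation}
Since $\nabla h_i\cdot u_j=-\delta_{ij}+O(\xi)$, we have $h_i(\theta)\ge p_i$ for all $i$. For $i=j$ this holds because $h_j$ decreases along $u_j$. For $i\ne j$, the difference is at least $r_m[A_i-C\xi(A_i+A_j)]>0$.

It follows that $p\cdot\lambda\le-|\lambda|^2$. Also $\dot p=Q\lambda+O(\xi|\lambda|)$, so
\begin{equation}
\frac{d}{dt}\frac12\|p\|^2\le-|\lambda|^2+C\xi\|p\|\,|\lambda| .
\end{equation}
Let $\hat p$ and $p^{(m)}$ be the values of $p$ at the start and end of the round. Let $I$ be the sum of $\int|\lambda|\,dt$ over its $2nz$ relaxations. Throughout the round, $|p-\hat p|\le CI$. By Eq.~\eqref{eq:impulse} and the Cauchy--Schwarz inequality, the sum of $\int|\lambda|^2dt$ is at least $cI^2$. Integrating and using Young's inequality gives, for small $\xi$,
\begin{equation}\label{eq:round}
\|p^{(m)}\|^2\le(1+C\xi^2)\|\hat p\|^2-cI^2 .
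\end{equation}
After the relaxation at the top of cycle $j$, we have $p_j=h_j(\theta)\ge0$. Therefore $\hat p_j\ge-CI$ for every $j$.

\emph{Raising the amplitudes.} Put $d_m=\varepsilon(1-\rho)\rho^{m-1}$ and $p^{(0)}=0$. Then $p^{(m-1)}=\hat p+d_ma'$ with $a'=a+O(\xi)$. Because $a\in\mathcal C$, the entries of $\mu=Q^{-1}a'$ lie between two positive constants. Together with $\hat p_j\ge-CI$, this gives $\mu\cdot\hat p\ge c\|\hat p\|-CI$. Hence
\begin{equation}
\|p^{(m-1)}\|^2\ge\|\hat p\|^2+2d_m\,\mu\cdot\hat p\ge\|\hat p\|^2+cd_m\|\hat p\|-Cd_mI .
\end{equation}
Combine this with Eq.~\eqref{eq:round}, using $Cd_mI-cI^2\le Cd_m^2$ and $\|\hat p-p^{(m-1)}\|\le Cd_m$. For $Y_m=\|p^{(m)}\|$ we obtain
\begin{equation}\label{eq:rec}
Y_m^2\le(1+C_1\xi^2)Y_{m-1}^2-c_1d_mY_{m-1}+C_1d_m^2 ,
\end{equation}
with $c_1,C_1$ independent of $\xi$, $\varepsilon$ and $\rho$.

Choose $K$ with $K^2\ge C_1+1$ and $c_1K\ge C_1+2$. Then choose $\xi$ with $C_1\xi^2K^2\le1$, and put $\rho_0^2=1-K^{-2}$. The right side of Eq.~\eqref{eq:rec} is convex in $Y_{m-1}$. Checking the two endpoints shows that it is at most $(K^2-1)d_m^2\le K^2d_{m+1}^2$ whenever $0\le Y_{m-1}\le Kd_m$. By induction, $Y_{m-1}\le Kd_m$ for all $m$.

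It remains to check that we stay in the ball. By Eq.~\eqref{eq:impulse} and $|\lambda|\le|p|$, each relaxation moves $x$ and $p$ by at most $C|p|$. Round $m$ therefore has $I\le C|\hat p|\le C(K+1)d_m$, and $x$ travels at most $CI$. Since $\sum_md_m=\varepsilon$, a small enough $\varepsilon_0$ prevents any first exit from the ball. Summing over later rounds proves (i), and $Y_m\to0$ gives
\begin{equation}\label{eq:tight}
h_j(\theta_\infty+A_ju_j)=0\qquad(j=1,\dots,z).
\end{equation}

\emph{Reading.} For $\tilde A\le A_j$, the inequality $h_i(\theta)\ge p_i=0$ shows that no relaxation occurs. Now let $A_j<\tilde A\le2A_j$. Each relaxation starts one increment away from zero loss, so the cycle stays in the ball. By Eq.~\eqref{eq:tight}, relaxation must raise the gap at the top of the cycle by at least $(\tilde A-A_j)/2$. Thus $I\ge c(\tilde A-A_j)$ for this cycle. The vector $v=-\sum_ju_j$ satisfies $v\cdot\nabla h_i=1+O(\xi)$ for every contact. The net displacement therefore has component at least $cI$ along $v$, which proves (ii).

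Finally, let $F_i$ be the integral of $\lambda_i$ over the whole write. Then $F=O(\varepsilon)$ and $\theta_\infty-\theta_0=G^TF+O(\varepsilon^2)$. Equation~\eqref{eq:tight} gives $QF=A+O(\varepsilon^2)$, which proves (iii).

\subsection{Relaxation near a pinned state}

The following lemma covers two cases. Either $S=\{k\}$ for a pinned neuron and only its weights are trainable, or the network is pinned, $S$ contains all hidden neurons, and all weights are trainable.

\begin{lemma}\label{lem:relax}
Let $s$ range over a compact set, and let $v$ be a sufficiently small displacement of the trainable weights. Every relaxation from $\theta(s)+v$ converges to $\theta(s+s')$, where $s'$ is the unique vector supported on $S$ with
\[
q_k(\theta(s+s'))=q_k(\theta(s)+v)\qquad(k\in S).
\]
\end{lemma}

\emph{Proof.} By invariance of the loss, every gradient is orthogonal to the rescaling directions of $S$. This passes to limits and convex combinations, so the charges $q_k$, $k\in S$, are conserved \cite{Du2018}.

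As long as no weight changes sign, we can write uniquely $\theta=\theta_0\odot\exp(Bs+Bs'+\zeta)$. Here $s'$ is supported on $S$, while $\zeta$ is supported on the trainable weights and is orthogonal to all such $Bs'$. The loss depends only on $\zeta$, and pinning says that $\zeta=0$ is a strict local minimum, with value $\cL_0$. Choose a closed ball on which it is the only minimum. Choose $\eta>0$ so that $\cL>\cL_0+\eta$ on the boundary of the ball, and so that no critical value lies in $(\cL_0,\cL_0+\eta]$. The critical values do not depend on $s$, since rescaling is a linear isomorphism. For small $v$ the flow starts in the ball with $\cL<\cL_0+\eta$, so $\zeta$ cannot leave it.

To bound $s'$, use
\[
\sum_{k\in S}s'_kq_k=\tfrac12\sum_e(Bs')_e\,\theta_e^2 .
\]
The left side is $O(|s'|)$ by conservation. On the right, $\theta_e^2$ is within constant factors of $e^{2(Bs')_e}$, so each term is bounded below. The entries of $Bs'$ sum to zero along every input--output path, and their partial sums are the entries of $s'$. Hence $\max_e(Bs')_e\ge c|s'|$, and the right side grows exponentially with $|s'|$. So $s'$ is bounded, and no weight reaches zero or infinity.

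The descent identity and the closed graph of $\partial\cL$ now give a critical limit point, whose loss must be $\cL_0$. Since $\cL$ is nonincreasing, every limit point has $\zeta=0$ and the prescribed charges. These charges are the gradient of the strictly convex function $s'\mapsto|\theta(s+s')|^2/4$, so they determine $s'$. $\square$

\subsection{Single-neuron protocol: proof of Theorem \ref{thm:scale}}

Write $\delta=\Delta w$. We work on a compact set of scales, and check at the end that it can be chosen independently of $\delta$. Lemma~\ref{lem:relax} then gives (i).

\emph{One increment.} Drop the index $k$. Rescaling the neuron preserves $\alpha\beta$ and the direction \eqref{eq:uk}, and its charge is $\alpha\beta\sinh2\chi$. An increment sends $(\alpha,\beta)$ to $(\alpha\pm\delta\sqrt{\alpha\beta},\,\beta\mp\delta\sqrt{\alpha\beta})$. By Lemma~\ref{lem:relax}, the increment and its relaxation act exactly as
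\begin{equation}\label{eq:map}
\sinh2\chi\ \mapsto\ \sinh2\chi\pm2\delta\cosh\chi .
\end{equation}
Equation~\eqref{eq:tau} gives $d\tau/d(\sinh2\chi)=1/(2\cosh\chi)$. In the variable $\tau$, the upward and downward maps are therefore
\begin{equation}\label{eq:UD}
U(\tau),\ D(\tau)=\tau\pm\delta-\tfrac12\delta^2\psi(\tau)+O(\delta^3),\qquad\psi=\frac{\sinh\chi}{\cosh2\chi}.
\end{equation}
The expansion also holds after differentiating in $\tau$. The function $\psi$ is odd, is positive for $\tau>0$, and has $\psi'(0)=1$.

\emph{The closed cycle.} Let $A=n\delta\le A_{\max}$. The function $\tau+U^n(\tau)=2\tau+A+O(\delta)$ has derivative $2+O(\delta)$. It thus has a unique zero $\tau_A=-A/2+O(\delta)$. Equation~\eqref{eq:map} gives the exact symmetry $D(-\tau)=-U(\tau)$, so
\[
D^nU^n(\tau_A)=D^n(-\tau_A)=-U^n(\tau_A)=\tau_A .
\]
One more upward step raises $\tau+U^n(\tau)$ by $\delta+O(\delta^2)$, so $\tau_A-\tau_{A+\delta}=\delta/2+O(\delta^2)$. Summing,
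\begin{equation}\label{eq:spacing}
\tau_A-\tau_{\tilde A}=\tfrac12(\tilde A-A)\,[1+O(\delta)] .
\end{equation}

\emph{Attraction.} Multiplying the derivatives of the $2n$ steps \eqref{eq:UD} gives, uniformly in $n$,
\[
(D^nU^n)'(\tau)=1-\delta A\left[\int_0^1\psi'(\tau+yA)\,dy+O(\delta)\right].
\]
Integrating from $\tau_A$, we find
\begin{equation}\label{eq:attract}
D^nU^n(\tau)-\tau=-\delta A\,(\tau-\tau_A)\,[\Gamma(\tau,A)+O(\delta)],
\end{equation}
where
\[
\Gamma=\int_0^1\!\!\int_0^1\psi'\!\left(-\tfrac A2+x\left(\tau+\tfrac A2\right)+yA\right)dy\,dx=\frac{\int_\tau^{\tau+A}\psi}{A\,(\tau+A/2)} .
\]
The first expression shows that $\Gamma$ is continuous. The second shows that it is positive, because the primitive of $\psi$ is even and strictly increasing in $|\tau|$. The limiting cases are also positive: $\Gamma(-A/2,A)=2\psi(A/2)/A$, $\Gamma(\tau,0)=\psi(\tau)/\tau$ and $\Gamma(0,0)=1$. So $\Gamma$ lies between positive constants on compact sets.

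For small $\delta$, a cycle on neuron $k$ therefore moves $\chi_k$ a fraction $\omega\in[c\delta A_k,1]$ of the way to the value $\chi_k^*$ corresponding to $\tau_{A_k}$.

\emph{Coupling between neurons.} Let $w_{ji}$ be the weight of $\theta_0$ from unit $i$ to unit $j$. At $\theta(s)$ we have $\chi_k=s_k-\Phi_k(s)$, where
\[
\Phi_k(s)=\tfrac14\ln\sum_jw_{jk}^2e^{2s_j}-\tfrac14\ln\sum_iw_{ki}^2e^{-2s_i}.
\]
The partial derivatives of $\Phi_k$ are nonnegative, and they sum to at most $1/2$ over each adjacent layer. Let $l_k$ be the layer of neuron $k$, and define
\[
\|s\|_*=\max_{k\in J}\frac{|s_k|}{\sin[\pi l_k/(L+1)]},\qquad\kappa=\cos\frac{\pi}{L+1}.
\]
The identity $\frac12[\sin(x-y)+\sin(x+y)]=\cos y\,\sin x$ shows that $\Phi$ contracts this norm by the factor $\kappa<1$. Hence $s^*=\Phi(s^*)+\chi^*$ has a unique solution supported on $J$.

A cycle replaces $s_k$ by $(1-\omega)s_k+\omega[\Phi_k(s)+\chi_k^*]$. This never increases $\|s-s^*\|_*$. A full round multiplies it by at most $1-c\delta(1-\kappa)\min_kA_k$, which proves (ii). At $s^*$ we have $\tau_k=\tau_{A_k}$. Using Eq.~\eqref{eq:attract} with amplitude $\tilde A$, and then Eq.~\eqref{eq:spacing}, proves (iii).

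Finally, $\chi^*$ and $s^*$ are bounded independently of $\delta$. Every cycle starts in a bounded ball around $s^*$, and changes $\tau_k$ by at most $A_{\max}+1$ on the way. The compact set can therefore be fixed before $\delta$ is chosen.

\subsection{Collective protocol: proof of Theorem \ref{thm:full}}

Put $A=\varepsilon a$ and $\delta=\varepsilon/n$, and let $s=O(\delta)$. Define
\[
\Lambda=T^TT,\quad\Pi=1-T\Lambda^{-1}T^T,\quad K_as=\theta_0\odot Ba\odot Bs,\quad M_a=K_a^T\Pi K_a .
\]
By Lemma~\ref{lem:relax}, the upward and downward maps $U,D$ on $s$ are determined by matching the charges of $\theta(s)\pm\delta Ta$. They are analytic in $(s,a,\delta)$ by the implicit function theorem, since the Jacobian of $q(\theta(s))$ at zero is $\Lambda$.

\emph{Expansion of a cycle.} Taylor expansion gives
\[
\theta(s)+\delta Ta=\theta(s+\delta a)+E+O(\delta^3),\qquad E=-\delta K_a(s+\delta a/2).
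\]
The derivative of $q$ at $\theta_0$ is $T^T$. Matching charges thus gives $U(s)=s+\delta a+\Lambda^{-1}T^TE+O(\delta^3)$, and
\[
\theta(s)+\delta Ta-\theta(U(s))=\Pi E+O(\delta^3).
\]
Because $q$ is quadratic, an upward and a downward step together change it by exactly
\[
\delta B^T\big[Ta\odot\big(\theta(s)+\delta Ta-\theta(U(s))\big)\big]=\delta K_a^T\Pi E+O(\delta^4).
\]
Therefore $DU(s)-s=-\delta^2\Lambda^{-1}M_a(s+\delta a/2)+O(\delta^4)$. Now use
\[
D^nU^n(s)-s=\sum_{j=0}^{n-1}\big[D^j(DU(U^js))-D^j(U^js)\big],
\]
where $U^js=s+j\delta a+O(\delta^2)$ and $D^j$ has derivative $1+O(\delta)$. In the variable $\sigma=s/\varepsilon$, one cycle is
\begin{equation}\label{eq:collective}
\sigma\mapsto\sigma-\frac{\varepsilon^2}{n}\left[\Lambda^{-1}M_a\left(\sigma+\frac a2\right)+\varepsilon R(\sigma,a,\varepsilon)\right],
\end{equation}
with $R$ analytic.

\emph{The matrix $M_a$ is positive definite.} It is positive semidefinite. If $M_as=0$, then $K_as$ is in the range of $T$, so $Ba\odot Bs$ is in the range of $B$. Its entries then sum to zero along any input--output path. For a path through hidden neurons $k_1,\dots,k_L$, this says
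\begin{equation}\label{eq:path}
\sum_{l=1}^Ls_{k_l}\,(2a_{k_l}-a_{k_{l-1}}-a_{k_{l+1}})=0,
\end{equation}
with $a_{k_0}=a_{k_{L+1}}=0$. For $L=1$ this gives $s=0$.

For $L\ge2$, take the mixed difference of Eq.~\eqref{eq:path} over neurons $i,i'$ in one layer and $j,j'$ in the next:
\[
(s_i-s_{i'})(a_j-a_{j'})+(s_j-s_{j'})(a_i-a_{i'})=0 .
\]
The entries of $a$ within a layer are distinct. So $s_k=b_la_k+\nu_l$ on layer $l$, for constants with $b_{l+1}=-b_l$. Setting $\nu_0=\nu_{L+1}=0$, Eq.~\eqref{eq:path} becomes
\[
\sum_l\big[2b_la_{k_l}^2+(2\nu_l-\nu_{l-1}-\nu_{l+1})a_{k_l}\big]=0 .
\]
Each summand must take the same value at three distinct values of $a_{k_l}$, so its coefficients vanish. Then $b=0$, and $\nu_l$ is linear in $l$ with zero end values. Hence $s=0$.

\emph{Writing and reading.} The matrix $\Lambda^{-1}M_a$ is self-adjoint and positive in the inner product defined by $\Lambda$, uniformly on $\mathcal A$. In this norm, take a fixed ball centred at $-a/2$ that contains zero. For small $\varepsilon$, Eq.~\eqref{eq:collective} maps the ball into itself and contracts it by $1-c\varepsilon^2$. Its fixed point is $\sigma_\infty=-a/2+O(\varepsilon)$.

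A read cycle with $\tilde A=\varepsilon\tilde a$ closes if and only if
\[
\tilde a=-2\sigma_\infty-2\varepsilon M_{\tilde a}^{-1}\Lambda R(\sigma_\infty,\tilde a,\varepsilon).
\]
The right side has Lipschitz constant $O(\varepsilon)$ in $\tilde a$ on the box. There is thus at most one solution, and $\tilde a=a$ is one.

\subsection{Capacity bounds: proof of Proposition \ref{prop:bounds}}

(a) A transverse onset $A_j\le\varepsilon$ along a direction $v_j$ satisfies $h_i(\theta)+A_j\,g_i\cdot v_j=O(\varepsilon^2)$ for some contact with $g_i\cdot v_j\ne0$. If $M>z$, two directions $j,l$ share a contact, so $A_j\,g_i\cdot v_j-A_l\,g_i\cdot v_l=O(\varepsilon^2)$. The onset vector thus lies within $O(\varepsilon^2)$ of one of finitely many hyperplanes.

(b) Let $F_i\ge0$ be the total integral of $\lambda_i$. Projecting the displacement on $-\sum_ju_j$ gives $F=O(\varepsilon)$, so the final gaps are $h=QF+O(\varepsilon^2)$. The onset along $u_i$ requires $h_i\ge\varepsilon a_i-O(\varepsilon^2)$. A sweep along $u_j$ changes the other gaps by only $O(\varepsilon^2)$, so its onset is caused by contact $j$. Hence $h=\varepsilon a+O(\varepsilon^2)$ and $Q^{-1}a=F/\varepsilon+O(\varepsilon)$. Letting $\varepsilon\to0$ gives $Q^{-1}a\ge0$.

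(c) In the coordinates of Lemma~\ref{lem:relax}, a nearby state with the same function has the same loss, so it has $\zeta=0$. The states therefore form a compact subset of the $H$-dimensional manifold $\{\theta(s)\}$. Their image under a Lipschitz map is closed and has Hausdorff dimension at most $H$.

\subsection{Networks that satisfy the hypotheses}\label{sec:examples}

\emph{The maximal number of contacts.} Take a bias-free network $f=\sum_kb_k\max(0,w_k\cdot x)$ with generic weights and $d\ge2$ inputs, so that $N-H=Hd$. Suppose that $\sum_kb_k(v_k\cdot x)\mathbf 1[w_k\cdot x>0]$ vanishes almost everywhere. Crossing the $k$th hyperplane changes this linear function by $b_kv_k\cdot x$, so $v_k=0$. The gradients of $f$ therefore span a space of dimension $Hd$, and we can choose $Hd$ inputs with independent gradients and nonzero outputs. Divide each input by $|f(x)|$, and label it with the sign of $f(x)$. These examples give $z=N-H$.

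\emph{Pinned networks at positive loss.} Consider an architecture with biases whose input and hidden layers have width at least two. It has an open set of weights at which the gradients of $f$ span $N-H$ dimensions \cite{Grillo2026} (see also Ref.~\cite{Grigsby2023}). Choose $N-H$ inputs with independent gradients. Shrink the last layer and perturb the weights, so that all weights are nonzero and the outputs $f_i^0$ are rational numbers in $(-1,1)$.

Include input $i$ repeatedly in the training set, with labels $\pm1$ in the proportions $(1\pm f_i^0)/2$. Near this state, the hinge loss is a positive constant plus a positively weighted sum of the terms $(f_i-f_i^0)^2$. Its Hessian has rank $N-H$, so the network is pinned. The minimum is nondegenerate modulo rescaling, so it persists under small independent changes of all the inputs. The number of examples can be made arbitrarily large.

\emph{Arbitrary trained networks.} Relax with the loss $\frac12\sum_i[f_\theta(x_i)-f_{\theta_0}(x_i)]^2$ on any fixed inputs. A reader can rebuild this loss from the written network, whose function is unchanged. During a cycle on neuron $k$, let only the two norms $\alpha_k$ and $\beta_k$ relax. The loss then depends only on the ratio $g$ of $\alpha_k\beta_k$ to its value before the cycle. It is piecewise quadratic in $g$, with a strict minimum at $g=1$ as soon as one output has nonzero derivative in $g$. The flow conserves $\alpha_k^2-\beta_k^2$ and returns $g$ to one. This is the conclusion of Lemma~\ref{lem:relax}, so the proof of Theorem~\ref{thm:scale} applies unchanged.

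\begin{thebibliography}{99}
\bibitem{Keim2019} N. C. Keim, J. D. Paulsen, Z. Zeravcic, S. Sastry, and S. R. Nagel, Memory formation in matter, Rev. Mod. Phys. \textbf{91}, 035002 (2019).
\bibitem{Keim2011} N. C. Keim and S. R. Nagel, Generic transient memory formation in disordered systems with noise, Phys. Rev. Lett. \textbf{107}, 010603 (2011).
\bibitem{Fiocco2014} D. Fiocco, G. Foffi, and S. Sastry, Encoding of memory in sheared amorphous solids, Phys. Rev. Lett. \textbf{112}, 025702 (2014).
\bibitem{Zu2025} M. Zu and C. P. Goodrich, Learning by training: emergent physical memory from cyclically tuning disordered sphere packings, arXiv:2509.01296.
\bibitem{Croce2026} N. Croce, H. Salahshoor, and D. Z. Rocklin, Multi-field return point memory, arXiv:2605.23781.
\bibitem{KWJ} M. Kerr Winter and L. M. C. Janssen, Cyclic perturbations encode memories in trained neural networks without loss of performance, arXiv:2611.27647.
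\bibitem{Geiger2019} M. Geiger \emph{et al.}, Jamming transition as a paradigm to understand the loss landscape of deep neural networks, Phys. Rev. E \textbf{100}, 012115 (2019).
\bibitem{Colombo2021} G. Colombo, P. Gidoni, and E. Vilches, Stabilization of periodic sweeping processes and asymptotic average velocity for soft locomotors with dry friction, arXiv:2103.03338.
\bibitem{Du2018} S. S. Du, W. Hu, and J. D. Lee, Algorithmic regularization in learning deep homogeneous models: layers are automatically balanced, NeurIPS (2018).
\bibitem{Kunin2021} D. Kunin, J. Sagastuy-Brena, S. Ganguli, D. L. K. Yamins, and H. Tanaka, Neural mechanics: symmetry and broken conservation laws in deep learning dynamics, arXiv:2012.04728.
\bibitem{Ziyin2024} L. Ziyin, M. Wang, H. Li, and L. Wu, Parameter symmetry and noise equilibrium of stochastic gradient descent, arXiv:2402.07193.
\bibitem{Stock2019} P. Stock, B. Graham, R. Gribonval, and H. J\'egou, Equi-normalization of neural networks, arXiv:1902.10416.
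\bibitem{Fernandez2023} P. Fernandez, G. Couairon, T. Furon, and M. Douze, Functional invariants to watermark large transformers, ICASSP (2024).
\bibitem{Grigsby2023} J. E. Grigsby, K. Lindsey, and D. Rolnick, Hidden symmetries of ReLU networks, arXiv:2306.06179.
\bibitem{Bolte2007} J. Bolte, A. Daniilidis, A. Lewis, and M. Shiota, Clarke subgradients of stratifiable functions, SIAM J. Optim. \textbf{18}, 556 (2007).
\bibitem{Davis2020} D. Davis, D. Drusvyatskiy, S. Kakade, and J. D. Lee, Stochastic subgradient method converges on tame functions, Found. Comput. Math. \textbf{20}, 119 (2020).
\bibitem{Agmon1954} S. Agmon, The relaxation method for linear inequalities, Can. J. Math. \textbf{6}, 382 (1954).
\bibitem{Grillo2026} M. Grillo and G. Mont\'ufar, Most ReLU networks admit identifiable parameters, arXiv:2605.03601.
\end{thebibliography}

\end{document}
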